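\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\Mu}{\widetilde\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Def}{Def}

\title{Constant Cycle Subvarieties via Extensions\\ by Spherical Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

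\begin{document}
\maketitle

\begin{abstract}
\noindent Voisin conjectured that a projective hyper-K\"ahler manifold of dimension $2n$ contains, for every $i\le n$, a subvariety of codimension $i$ fibred in $i$-dimensional constant cycle subvarieties. We prove this, in every dimension, for a class of manifolds of $K3^{[n]}$-type that is defined by local conditions on the Mukai lattice and whose very general members are not moduli spaces on any twisted K3 surface. In particular, the conjecture holds whenever the discriminant of the transcendental lattice is squarefree and congruent to $14$ or $22$ modulo $24$.
\end{abstract}

\section{Introduction}

Let $X$ be a projective hyper-K\"ahler manifold of dimension $2n$. The orbit of $x\in X$ is the set of points rationally equivalent to $x$, and $S_iX$ denotes the set of points whose orbit has dimension at least $i$. Voisin showed that $\dim S_iX\le 2n-i$, and that a component of this dimension is algebraically coisotropic with constant cycle leaves. Her approach to splitting the Bloch--Beilinson filtration on $CH_0(X)$ rests on the conjecture \cite[Conjecture 0.4]{Voi} that
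\begin{equation}\label{conj}
\dim S_iX=2n-i\qquad\text{for } 0\le i\le n .
\end{equation}

Voisin checked \eqref{conj} for Hilbert schemes of K3 surfaces, generalized Kummer varieties and varieties of lines $F(Y)$ on cubic fourfolds. To reach the Lehn--Lehn--Sorger--van Straten eightfold $Z(Y)$, she constructed a rational map $F(Y)\times F(Y)\dashrightarrow Z(Y)$. Chen \cite{Che} described the graph of this map as a space of non-split extensions between stable objects. The conjecture was later proved for moduli spaces of stable objects on K3 surfaces \cite{SYZ}; see \cite{CLZY} for twisted K3 surfaces and \cite{MPP} for abelian surfaces. Individual values of $i$ have been reached using uniruled divisors \cite{CMP}, Lagrangian fibrations \cite{Lin} and projective bundles \cite{KLM}.

A manifold $X$ of $K3^{[n]}$-type has an algebraic Mukai lattice $N(X)$, of signature $(2,\rho(X)-1)$, with a distinguished vector $v$ of square $2n-2$ (see \S\ref{lattices}). It is birational to a moduli space of sheaves on a twisted K3 surface exactly when $N(X)$ is isotropic \cite[Proposition 4.1]{Huy17}. Apart from a few explicit families, the known proofs of the full statement \eqref{conj} for this deformation type take their constant cycle subvarieties from curves on such a surface. Here we treat anisotropic lattices, for which there is no surface. We call a vector of square $-2$ \emph{spherical}.

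\begin{thm}\label{main}
Let $X$ be a projective manifold of $K3^{[n]}$-type, $n\ge2$. Suppose that $v$ lies in a primitive anisotropic sublattice $L\subset N(X)$ of signature $(2,1)$ which is generated by spherical classes.
\begin{enumerate}[(a).]
\item $X$ contains a constant cycle subvariety of dimension $n$.
\item If $L$ also contains vectors of squares $2$ and $4$, then $\dim S_iX=2n-i$ for all $0\le i\le n$.
\end{enumerate}
More precisely, let $\eta\in v^\perp\cap L_\R$ be isotropic. For the values of $i$ in question, $\eta^i$ is a real linear combination of classes of codimension $i$ subvarieties contained in $S_iX$.
\end{thm}

Generation by spherical classes can be tested one prime at a time. This gives the following numerical criterion.

\begin{cor}\label{cor}
Let $X$ be a projective manifold of $K3^{[n]}$-type, and let $\Delta$ be the order of the discriminant group of its transcendental lattice. If $\Delta$ is squarefree and $\Delta\equiv14$ or $22\pmod{24}$, then $X$ satisfies Voisin's conjecture \eqref{conj}.
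\end{cor}

The new cases of the corollary have Picard number two and move in $19$-dimensional families. For given $\Delta$, only the single rank three lattice $U\oplus\langle\Delta\rangle$ comes from a K3 surface. We do not prove the whole conjecture. In particular, the method says nothing in Picard number one (Remark \ref{limits}).

The idea is to treat together the manifolds $M(u)$ attached to all primitive positive vectors $u\in L$. If $s$ is spherical, extensions involving an object of class $s$ give a correspondence between $M(u)$ and $M(u+s)$. On a K3 surface it is an Abel--Jacobi map. We deform it to the situation without a surface, and show that it still preserves rational equivalence in both directions. The difficulty is that a subvariety of the larger manifold may miss the extension locus. We overcome it by using monodromy to replace subvarieties by the limiting classes $\eta^i$. The intersection number to be computed then becomes the value of a Laguerre polynomial just beyond its largest zero. A sieve theorem joins any two vectors by such steps, and birational contractions supply the starting points.

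Several ingredients are borrowed. The correspondence on the K3 surface belongs to Markman's Brill--Noether theory \cite{Mar01}. Rational equivalence is detected by the argument of Marian and Zhao \cite{MZ}. Placing objects on a Hilbert scheme by Addington's functor \cite{Add16a}, in order to deform them, follows \cite{MM,RZ}. The eigenvalue argument in Lemma \ref{top} goes back to Oguiso \cite{Ogu}.

\section{Review on Mukai lattices, orbits and monodromy}

We work over $\C$, with rational Chow groups, and write $x\sim y$ for rational equivalence of points. By Roitman's theorem, the choice of coefficients does not affect this relation on a hyper-K\"ahler manifold.

\subsection{Mukai lattices}\label{lattices}
Let $\Mu=U^4\oplus E_8(-1)^2$. For $u\in\Mu$ put $n_u=u^2/2+1$.

\begin{thm}[{\cite[\S9]{Mar11}, \cite{Huy99}}]\label{torelli}
A manifold $M$ of $K3^{[n]}$-type, $n\ge 2$, has a primitive embedding $H^2(M,\Z)\subset\Mu$, canonical up to $O(\Mu)$, whose orthogonal complement is generated by a vector $v$ with $n_v=n$. The embedding is compatible with parallel transport, and is Mukai's for moduli spaces on K3 surfaces. An isometry $H^2(M,\Z)\to H^2(M',\Z)$ that extends to $\Mu$ is, up to sign, a parallel transport operator. Every period in $v^\perp$ occurs.
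\end{thm}

The lattice $N(M)$ is the orthogonal complement of $H^{2,0}(M)$ in $\Mu$. Its discriminant group is isomorphic to that of the transcendental lattice. For a sublattice $K\subset\Mu$, put
\[\Omega_K=\{\omega\in\PP(K^\perp_\C):\ \omega^2=0,\ (\omega,\bar\omega)>0\}.\]
A \emph{model} of $(u,\omega)$ is a manifold $M$ with a choice of the embedding above such that $H^2(M,\Z)=u^\perp$ and $H^{2,0}(M)=\C\omega$.

From now on, $L\subset\Mu$ is primitive, anisotropic and of signature $(2,1)$. Let $u\in L$ be primitive with $u^2>0$. Then $u^\perp\cap L$ has signature $(1,1)$, so the models of $(u,\omega)$ with $\omega\in\Omega_L$ are projective \cite{Huy99}. The plane $u^\perp\cap L_\R$ has two isotropic lines, which are irrational and Galois conjugate. We write $\eta_\pm$ for generators of them.

\begin{lemma}\label{dense}
Let $K\subset L$ have signature $(1,1)$, and let $B\subset\Omega_K$ be open and non-empty. Some $\gamma\in O(\Mu)$ fixing $K$ pointwise satisfies $B\cap\Omega_{\gamma L}\ne\emptyset$.
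\end{lemma}
\begin{proof}
The lattice $K^\perp$ has signature $(3,19)$. Let $h$ generate $L\cap K^\perp$. The set of $[x]\in\PP(K^\perp_\R)$ such that $x^\perp$ meets $B$ is open and meets the null cone. Hence it contains an integral isotropic $x$ with $(x,h)\neq0$. Choose $a\in K^\perp\cap x^\perp$ with $a^2\ne0$. The Eichler transvections
\[\gamma_j(z)=z+j(x,z)a-j(a,z)x-\tfrac12j^2a^2(x,z)x\]
fix $K$, and $[\gamma_jh]\to[x]$ as $j\to\infty$.
\end{proof}

\subsection{Orbits}
Let $M,M'$ be projective hyper-K\"ahler manifolds of dimensions $2n,2n'$.

\begin{dfn}
A closed subset $W\subset M$ is \emph{$d$-small} if there is a closed subset $V\subset M$ of dimension at most $2d$ such that each point of $W$ is rationally equivalent to a point of $V$. For $0\le d\le n$, let $\CC_d(M)\subset H^{2n-2d}(M,\R)$ be the span of the classes of $d$-small subvarieties of dimension $n+d$.

A closed subset $\Gamma\subset M\times M'$ \emph{preserves orbits} if, for $(x,y),(x',y')\in\Gamma$, the relation $x\sim x'$ implies $y\sim y'$.
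\end{dfn}

\begin{lemma}\label{small}
\begin{enumerate}[(a).]
\item An irreducible $W$ is $d$-small if and only if it is covered by constant cycle subvarieties of codimension at most $2d$ in $W$. One can then take $V\subset W$. In particular, $\CC_d(M)$ is spanned by subvarieties of $S_{n-d}M$.
\item If a cycle $Z$ of dimension $n+n'$ is supported on a subset $\Gamma$ that preserves orbits, then $Z_*\CC_d(M)\subset\CC_d(M')$.
\item Let $(M_b)$ be a smooth proper family of projective hyper-K\"ahler manifolds over a ball, and let $z$ be a flat class. Then $\{b:z\in\CC_d(M_b)\}$ is a countable union of closed analytic subsets.
\end{enumerate}
\end{lemma}
\begin{proof}
(a). The relation $\sim$ is a countable union of closed subsets. So if $W$ is $d$-small, some irreducible closed $R\subset W\times V$ consisting of equivalent pairs surjects onto $W$. The fibres of $R\to V$ give the covering. Conversely, a general linear section of $W$ of dimension $\min(2d,\dim W)$ meets every subvariety of codimension at most $2d$.

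(b). Let $W$ be $d$-small and let $\Gamma'$ be a component of $\Gamma\cap(W\times M')$. Choose $V\subset pr_1(\Gamma')$ as in (a), and a closed subset $\widetilde V\subset\Gamma'$ of the same dimension that maps onto $V$. The subset $pr_2(\widetilde V)$ shows that $pr_2(\Gamma')$ is $d$-small. The refined intersection product represents $Z_*[W]$ by a cycle supported on these images.

(c). The fibres carry a continuous family of K\"ahler metrics. Hence the relative cycle spaces of the family, and of its fibre powers, have countably many components, each proper over the base (Bishop's theorem; see \cite{Fuj}). Rational equivalence of points is witnessed by rational curves in symmetric powers, and it specializes. So fibrewise equivalence is a countable union of closed analytic relations $R_\alpha$. If $W$ is irreducible and $d$-small, a single $R_\alpha$ relates all its points to points of $V$. For each $\alpha$ this is a closed analytic condition on the pair of cycles $(W,V)$. Now project to the base, and take finite intersections over the sets of classes whose span contains $z$.
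\end{proof}

\subsection{Monodromy}

\begin{lemma}\label{mon}
A Hodge isometry $H^2(M,\Z)\to H^2(M',\Z)$ that is a parallel transport operator extends to an isomorphism of cohomology rings sending $\CC_d(M)$ into $\CC_d(M')$.
\end{lemma}
\begin{proof}
By the Torelli theorem, the corresponding marked manifolds are equal or inseparable. Graphs of isomorphisms between their deformations therefore converge to a cycle $\Gamma$ on $M\times M'$; see \cite[Theorem 4.3]{Huy99} and \cite[\S3]{Mar11}. This cycle induces a ring isomorphism extending the given isometry.

Choose a disc through $\Gamma$ in the relative cycle space whose other points are such graphs. It defines a bimeromorphic map between two smooth families over the disc. By Hironaka's theorem, this map is resolved by blowing up smooth centres. So $\Gamma(x)$ is rationally chain connected for each $x\in M$. The zero-cycle $\Gamma_*[x]$ has degree one and is supported on $\Gamma(x)$, so it equals $[y]$ for every $y\in\Gamma(x)$. Thus $\Gamma$ preserves orbits, and Lemma \ref{small}(b) applies.
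\end{proof}

\begin{lemma}\label{top}
Let $M$ be a model of $(u,\omega)$, with $u\in L$ and $\omega\in\Omega_L$. Put $i=n_u-d$. Suppose that some $z\in\CC_d(M)$ satisfies $\int_Mz\,\eta^i(\omega\bar\omega)^d\ne0$ for $\eta=\eta_+$ or $\eta=\eta_-$. Then both $\eta_+^i$ and $\eta_-^i$ lie in $\CC_d(M)$.
\end{lemma}
\begin{proof}
Say $\eta=\eta_-$. By Pell's equation and Theorem \ref{torelli}, there is a monodromy operator $g$ that is trivial on $L^\perp$ and satisfies $g\eta_\pm=\lambda^{\pm1}\eta_\pm$ with $\lambda>1$. Let $\Phi$ be its extension from Lemma \ref{mon}.

The group $\mathrm{Spin}(H^2(M))$ acts on $H^*(M)$ by ring automorphisms, through the Looijenga--Lunts--Verbitsky (LLV) representation \cite{LL}. Let $\rho(g)$ denote the resulting action of $g$. The one-parameter subgroup containing $g$ is conjugate over $\C$ to the one defining the Hodge decomposition. Since $h^{2i,0}=1$, the largest eigenvalue of $\rho(g)$ on $H^{2i}$ is $\lambda^i$, with eigenspace $\R\eta_+^i$.

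The ring automorphism $\rho(g)^{-1}\Phi$ is trivial on $H^2$. It therefore commutes with the LLV action and preserves the Hodge--Riemann inner product. Hence $\lambda^{-ij}\Phi^jz$ converges to some $c\eta_+^i\in\CC_d(M)$ as $j\to\infty$. The pairing with $\eta_-^i(\omega\bar\omega)^d$ is constant along this sequence, so $c\neq0$. Finally, $\CC_d(M)$ is defined over $\Q$, so it also contains $\eta_-^i$.
\end{proof}

\begin{dfn}
Let $u\in L$ be primitive with $u^2>0$, and let $0\le d\le n_u$. We say that $u$ is \emph{$d$-good} if $\eta_\pm^{n_u-d}\in\CC_d(M)$ for every $\omega\in\Omega_L$ and every model $M$ of $(u,\omega)$.
\end{dfn}

This property is unchanged when $(L,u)$ is moved by an isometry of $\Mu$.

\begin{lemma}\label{spread}
To prove that $u$ is $d$-good, it suffices to check the condition on one model for each $\omega$ in a non-empty open subset of $\Omega_L$.
\end{lemma}
\begin{proof}
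By Theorem \ref{torelli} and Lemma \ref{mon}, the condition depends only on $\omega$. Apply Lemma \ref{small}(c) and Baire's theorem to the Kuranishi families restricted to $\Omega_L$. They show that the interior of the set where the condition holds is closed. This set therefore contains one of the two components of $\Omega_L$. Passing to complex conjugate varieties gives the other.
\end{proof}

\section{Families of extensions}

The goal of this section is the following statement.

\begin{prop}\label{step}
Let $w,s\in L$ be a basis of a primitive sublattice $K$, with $w^2>0$, $s^2=-2$ and $(w,s)\ge1$. Let $0\le d\le n_w$. Then $w$ is $d$-good if and only if $u=w+s$ is $d$-good.
\end{prop}

If $(w,s)=1$, the reflection in $s$ exchanges $w$ and $u$ and there is nothing to prove. So we assume $(w,s)\geq 2$, and put $m=n_w$ and $g=n_u$. Then $g>m\ge2$.

Let $S$ be a K3 surface with $\mathrm{Pic}(S)=\Z C$, where $C$ is ample and $C^2=2g-2$. A lattice of rank two has only one primitive embedding in $\Mu$ up to isometry \cite{Nik}. We may therefore identify $\Mu$ with the Mukai lattice of $S$ in such a way that
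\[w=(1,0,1-m),\qquad s=v(A)\ \text{ with }A=\OO_S(-C)[1],\qquad u=(0,C,1-g-m).\]
Let $M=S^{[m]}$, and let $J\to|C|$ be the moduli space of stable sheaves $\LL$ of class $u$. All curves in $|C|$ are integral. The non-split extensions of such an $\LL$ by $\OO_S(-C)$ are the sequences
\begin{equation}\label{ext}
0\to\OO_S(-C)\to I_\xi\to\LL\to0,\qquad \LL=I_{\xi/D},\quad \xi\subset D\in|C| .
\end{equation}
Thus the relative projective space $\Lambda=\PP\Hom(\LL,A)$ over $J$ is the relative Hilbert scheme of $m$ points on the curves of $|C|$. It is a smooth connected subvariety of $M\times J$ of dimension $g+m$; see \cite[\S5]{KY} or \cite[Appendices B and C]{PT}. The general fibre of $\Lambda\to M$ is $\PP^{g-m}$.

Let $B\subset\Def(M)$ be the smooth hypersurface on which $K$ stays algebraic. We identify it with an open subset of $\Omega_K$ and shrink it freely. The surface $S$ does not deform over $B$, so we first move the extensions \eqref{ext} to $M$. Let $\mathcal I$ be the universal ideal sheaf, and define
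\[\Psi\colon D^b(S)\to D^b(M),\qquad \Psi(E)=Rpr_{M*}R\mathcal Hom(\mathcal I,E)[1].\]
Put $\ell=c_1(\Psi w)/w^2$. For $x\in\Mu_\C$, put $\tau(x)=\ch(\Psi x)e^{-\ell}$, with components $\tau_j(x)\in H^{2j}(M)$.

\begin{thm}\label{functor}
\begin{enumerate}[(a).]
\item \cite{Add16a} There is an isomorphism, valid also in families,
\[\Ext^*(\Psi E,\Psi E')\cong\Ext^*(E,E')\otimes H^*(\PP^{m-1},\C).\]
\item \cite{Mar08} The map $\tau$ is equivariant for the LLV action of $\mathfrak{so}(w^\perp)$. Moreover $\tau_0(x)=(w,x)$, and $\tau_1$ is, up to sign, the orthogonal projection to $w^\perp=H^2(M)$.
\end{enumerate}
\end{thm}

By (b), the class $\tau(x)$ remains Hodge over $B$ for every $x\in K$. Fix a general set $Z\subset S$ of $2g+2m-2$ points. The sheaf $I_Z(C)$ has class $u+w\in K$.

\begin{lemma}\label{semireg}
Let $E$ be $A$, or a sheaf $\LL\in J$, or $I_Z(C)$.
\begin{enumerate}[(a).]
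\item $\Psi E$ is a simple sheaf of rank $r>0$, and $\Ext^2(\Psi E,\Psi E)\cong\C^2$. In the last case it is locally free.
\item Near the origin of $\Def(M)$, the Hodge locus of $\kappa=\ch_2(\Psi E)-c_1(\Psi E)^2/2r$ is $B$.
\item The semiregularity map $(\mathrm{sr}_0,\mathrm{sr}_1)\colon\Ext^2(\Psi E,\Psi E)\to H^2(\OO_M)\oplus H^3(\Omega^1_M)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
(a). In each case $\Ext^j(I_\xi,E)=0$ for $j\ne0,1$ and all $\xi$, while $\Hom(I_\xi,E)=0$ for general $\xi$. So $\Psi E$ is the cokernel of an injective map of vector bundles, and its rank is $(w,v(E))>0$. No curve of $|C|$ contains $g+1$ points of $Z$, so $\Hom(I_\xi,I_Z(C))=0$ for every $\xi$. The statements on $\Hom$ and $\Ext^2$ follow from Theorem \ref{functor}(a).

(b). Put $x=v(E)$. The class $\kappa=\tau_2(x)-\tau_1(x)^2/2r$ is Hodge over $B$. Take $\nu\in H^1(T_M)$ transverse to $B$. Contraction with $\nu$ is an element of $\mathfrak{so}(w^\perp)_\C$. Since $x$ is not proportional to $w$, it sends $x$ to $c\bar\omega$ with $c\neq0$. Hence
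\[\nu\lrcorner\kappa=c\bigl(\tau_2(\bar\omega)-\tau_1(x)\tau_1(\bar\omega)/r\bigr).\]
The first term is zero or lies in a copy of the standard representation. The second is a nonzero element of the traceless part of $\mathrm{Sym}^2H^2(M)$. So $\nu\lrcorner\kappa\ne0$. The Hodge locus is thus contained in a smooth hypersurface, which must be $B$.

(c). The map $\mathrm{sr}_0$ is the trace, and it is nonzero on $\bar\omega\cdot\mathrm{id}$. Let $o$ be the traceless part of the obstruction to extending $\Psi E$ along $\nu$. By \cite[\S4]{BF}, $\mathrm{sr}_1(o)=\pm\nu\lrcorner\kappa\ne0$. Since the source has dimension two, the map is injective.
\end{proof}

\begin{prop}\label{deform}
The inclusion $\Lambda\subset M\times J$ extends to smooth proper families $\Lambda_\omega\subset M_\omega\times J_\omega$ over $B$, where $M_\omega$ and $J_\omega$ are models of $(w,\omega)$ and $(u,\omega)$. Whenever they are projective, both $\Lambda_\omega$ and its transpose preserve orbits.
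\end{prop}
\begin{proof}
\emph{Step 1: a projective bundle.} The sheaves $\Psi E$ will only deform as twisted sheaves, so we first deform a projective bundle that absorbs the twist. Let $V=\Psi(I_Z(C))$. As $H^2(\mathcal End_0V)=\C$, the Kuranishi space of the pair $(M,\PP(V))$ is cut out by one equation in $\Def(M)\times H^1(\mathcal End_0V)$. By Lemma \ref{semireg}(b), it is contained in the smooth hypersurface $B\times H^1(\mathcal End_0V)$. So the two agree as sets. Hence the bundle of lines $\varpi\colon P=\PP(V)\to M$ extends to a family of projective bundles $P_\omega\to M_\omega$ over $B$.

\emph{Step 2: the sheaves.} Put $\widetilde\Psi E=\varpi^*\Psi E\otimes\OO_P(1)$ and $\zeta=c_1(\OO_P(1))$. The class
\[c_1(T_\varpi)=\mathrm{rk}(V)(\ell+\zeta)+\tau_1(u+w)\]
stays Hodge over $B$. Therefore so does $\ell+\zeta$, and so does $\ch(\widetilde\Psi x)=\tau(x)e^{\ell+\zeta}$ for $x\in K$.

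The functor $\varpi^*$ is fully faithful, and pullback is injective on Hodge cohomology. So $\widetilde\Psi A$ and $\widetilde\Psi\LL$ are semiregular by Lemma \ref{semireg}(c). By \cite[Theorem 5.1 and its proof]{BF}, a semiregular sheaf whose Chern character stays Hodge has a versal deformation space that is smooth over the base.

In particular, $\widetilde\Psi A$ extends to sheaves $\mathcal A_\omega$ on $P_\omega$. By Theorem \ref{functor}(a), the simple sheaves $\widetilde\Psi\LL$ are pairwise non-isomorphic, and their family over $J$ is universal at each point. Their deformation spaces therefore glue to a smooth proper family $J_\omega$ over $B$. It parametrizes sheaves $\mathcal G_y$ on $P_\omega$, for $y\in J_\omega$, and universal sheaves exist locally on it.

\emph{Step 3: the morphisms.} Let $\Lambda_\omega=\PP\Hom(\mathcal G_y,\mathcal A_\omega)\to J_\omega$. By Theorem \ref{functor}(a), the central fibre of this family is $\Lambda$. Near a point $\LL\in J$, the family is cut out by $\dim\Ext^1(\LL,A)$ equations in a bundle with fibre $\PP\Hom(\LL,A)$. We have
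\[\dim\Hom(\LL,A)-\dim\Ext^1(\LL,A)=m-g+1,\]
so the expected relative dimension over $B$ is $g+m$. Since $\Lambda$ is smooth of this dimension, the family $\Lambda_\omega$ is smooth and proper.

For $\lambda=(y,\phi)\in\Lambda_\omega$, consider the complex $F_\lambda=[\mathcal G_y\xrightarrow{\phi}\mathcal A_\omega]$ in degrees $0$ and $1$. On the central fibre it is $\widetilde\Psi(I_\xi)$, by \eqref{ext}. Locally over $M_\omega$ we have $F_\lambda=\varpi^*F'\otimes\OO(1)$ with $F'$ perfect, because this is expressed by the open condition $R\varpi_*F_\lambda(-j)=0$ for $2\le j\le\mathrm{rk}\,V$.

Away from the point $\xi$, the complex $\Psi(I_\xi)$ is a vector bundle of rank $2m-2$. Near $\xi$ it has the form
\[\OO\xrightarrow{\ \alpha\ }\OO^{2m}\xrightarrow{\ \beta\ }\OO .\]
Here $\alpha$ and $\beta$ vanish at $\xi$ with invertible derivatives, by the Kodaira--Spencer isomorphism and Serre duality. After a small deformation, each of $\alpha,\beta$ still has a single nondegenerate zero. Let $x$ be the zero of $\alpha$. Differentiating $\beta\alpha=0$ at $x$ gives $\beta(x)=0$. So $F_\lambda$ is a vector bundle of rank $2m-2$ away from the single fibre $\varpi^{-1}(x)$. The holomorphic map $\lambda\mapsto(x,y)$ deforms the embedding $\Lambda\subset M\times J$.

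\emph{Step 4: periods.} By \eqref{ext}, a vector of $K^\perp$ defines the same class on $\Lambda$ whether it is pulled back from $M$ or from $J$. The map $H^2(J)\to H^2(\Lambda)$ is injective. Indeed, $\Lambda$ dominates $M$, and the hyperplane class of $|C|$ has positive degree on the fibres. Since $\omega\in K^\perp_\C$ has type $(2,0)$ on $M_\omega$, it has type $(2,0)$ on $\Lambda_\omega$, hence on $J_\omega$. So $J_\omega$ is a model of $(u,\omega)$.

\emph{Step 5: orbits.} Suppose that $M_\omega$ and $J_\omega$ are projective. Let $\lambda=(x,y)$ and $\lambda'=(x',y')$ be points of $\Lambda_\omega$. The general fibre of $\Lambda_\omega\to M_\omega$ is still a projective space, so $CH_0(\Lambda_\omega)=CH_0(M_\omega)$. Thus $x\sim x'$ implies $y\sim y'$.

Conversely, suppose $y\sim y'$. The local universal sheaves form a sheaf on $J_\omega\times P_\omega$ twisted by a class from $J_\omega$. Tensor it with the dual of its derived restriction to $J_\omega\times\{pt\}$. The result is an untwisted perfect complex, algebraic by GAGA, whose class over $y$ is a fixed positive multiple of $[\mathcal G_y]$. Hence $\ch(\mathcal G_y)=\ch(\mathcal G_{y'})$ in $CH^*(P_\omega)$, and so $c_{2m}(F_\lambda)=c_{2m}(F_{\lambda'})$.

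By Step 3 and excision, $c_{2m}(F_\lambda)$ is a multiple of $[\varpi^{-1}(x)]$ in $CH^{2m}(P_\omega)$. The multiple can be computed in cohomology on the central fibre, where it is $1$ by Markman's formula for the diagonal \cite{Mar02}. So $[\varpi^{-1}(x)]=[\varpi^{-1}(x')]$. Intersecting with a power of $c_1(T_\varpi)$ and pushing forward gives $x\sim x'$.
\end{proof}

It remains to see that the correspondence does not annihilate the classes we need.

\begin{lemma}\label{laguerre}
Let $\omega\in\Omega_L$ and $0\le d\le m$. There are isotropic vectors $\eta\in u^\perp\cap L_\R$ and $\eta'\in w^\perp\cap L_\R$ such that
\[I=\int_\Lambda\eta^{g-d}\,\eta'^{\,m-d}(\omega\bar\omega)^d\neq0 .\]
Here $\eta$ is pulled back from $J$, and $\eta'$ from $M$.
\end{lemma}
\begin{proof}
The class of $\Lambda$ is Hodge at each point of $B$, and the Weil operators of these points span $\mathfrak{so}(K^\perp)$. So $I$ is unchanged when $SO(K^\perp_\C)$ acts on all the vectors at once. Let $f=\pm(0,0,1)\in u^\perp$ be the pullback of the hyperplane class of $|C|$. Scale $\eta$ so that it has the same projection to $K_\R$ as $f$. By Witt's theorem we may then assume that $\eta=f$, that $L_\R$ is spanned by $K$ and $f$, and that $\omega$ is the period of $S$.

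Write $2\delta$ for the exceptional divisor of $S^{[m]}$, and take the isotropic class
\[\eta'=\delta+\sqrt{(m-1)/(g-1)}\;C .\]
Let $\Theta$ be an ample class on $J$. By Fujiki's formula, each of $f^{g-d}(\omega\bar\omega)^d$ and $f^g\Theta^d$ pairs with $a^{g-d}$, for $a\in H^2(J)$, to give a nonzero constant times $(f,a)^{g-d}$. The intersection pairing is nondegenerate on the subring generated by $H^2(J)$, so these two classes are proportional.

The class $f^g$ is represented by the Jacobian of a general curve $D\in|C|$. On this Jacobian, $\Theta$ is a multiple of the theta class $\vartheta$. Up to a nonzero factor, we obtain $I=\int_{D^{(m)}}\vartheta^d\eta'^{\,m-d}$.

Let $x$ be the class of $D^{(m-1)}\subset D^{(m)}$. We have \cite[Chapters VII and VIII]{ACGH}
\[C|_{D^{(m)}}=(2g-2)x,\qquad \delta|_{D^{(m)}}=(m+g-1)x-\vartheta,\qquad \int x^{m-j}\vartheta^j=\frac{g!}{(g-j)!}.\]
So $\eta'$ restricts to $t_0x-\vartheta$, where
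\[t_0=m+g-1+2\sqrt{(m-1)(g-1)} .\]
Put $e=g-m$. Then $I$ is a nonzero multiple of $p_{m-d}(t_0)$, where
\[p_i(t)=\sum_{j=0}^i(-1)^j\binom ij\frac{(i+e)!}{(i+e-j)!}\,t^{i-j}\]
is the monic Laguerre polynomial with parameter $e$. These polynomials satisfy
\[p_{i+1}=(t-2i-e-1)p_i-i(i+e)p_{i-1}.\]
Thus $p_{m-d}$ is the characteristic polynomial of a symmetric tridiagonal matrix, with diagonal entries $2i+e+1$ for $0\le i<m-d$ and off-diagonal entries $\sqrt{i(i+e)}$ for $0<i<m-d$.

The off-diagonal entries are at most $\sqrt{(m-1)(g-1)}$. The diagonal entries are at most $m+g-1$, with equality possible only in the last row, which has at most one off-diagonal entry. Hence every row sum is smaller than $t_0$. So is every eigenvalue, and $p_{m-d}(t_0)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
By Lemma \ref{dense} we may assume $B\cap\Omega_L\ne\emptyset$. Take $\omega$ in this open subset of $\Omega_L$, and suppose that $w$ is $d$-good. By Proposition \ref{deform} and Lemma \ref{small}(b), the class $z=(\Lambda_\omega)_*\eta'^{\,m-d}$ lies in $\CC_d(J_\omega)$. By Lemma \ref{laguerre}, $\int z\,\eta^{g-d}(\omega\bar\omega)^d\ne0$. Lemmas \ref{top} and \ref{spread} show that $u$ is $d$-good. For the converse, use the transpose of $\Lambda_\omega$.
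\end{proof}

\section{Chains of spherical classes}

We call two vectors of $L$ \emph{adjacent} if they differ by a spherical class and form a basis of a primitive sublattice. The second condition says that they are linearly independent modulo every prime, which is why a sieve is needed.

Let $G=\mathrm{Spin}(L)$, and let $\mathbb A_f$ be the ring of finite adeles of $\Q$. Since $G(\R)$ is not compact, $G(\Q)$ is dense in $G(\mathbb A_f)$. We use the following refinement of this strong approximation theorem, which holds for spin groups of indefinite forms.

\begin{thm}[Cao--Huang \cite{CH}]\label{purity}
If $G^\circ\subset G_\Q$ is Zariski open with complement of codimension at least two, then $G^\circ(\Q)$ is dense in $G^\circ(\mathbb A_f)$.
\end{thm}

Write $L_p=L\otimes\Z_p$. The next lemma is a standard consequence of strong approximation; compare \cite{CTX}.

\begin{lemma}\label{local}
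Suppose that a spherical vector $a_p\in L_p$ is given for every prime $p$. For any finite set of primes, $L$ contains a spherical class that is congruent to $a_p$ modulo $p$ at those primes.
\end{lemma}
\begin{proof}
By Hasse--Minkowski there is $s\in L_\Q$ with $s^2=-2$. We may assume $a_p=s$ for almost all $p$. Choose $g\in SO(L)(\mathbb A_f)$ with $g_ps=a_p$.

The plane $s^\perp$ is positive definite. So the spinor norms of $SO(s^\perp)(\mathbb A_f)$ are the norms from an imaginary quadratic field. By class field theory, these norms and $\Q^*$ together generate $\mathbb A_f^*$. As $L$ is indefinite, each element of $\Q^*$ is the spinor norm of some $\gamma\in SO(L_\Q)$.

We can therefore multiply $g$ on the right by an element of $SO(s^\perp)(\mathbb A_f)$, and choose $\gamma$, so that $g\gamma^{-1}$ lifts to $G(\mathbb A_f)$. Approximate the lift by $g'\in G(\Q)$, and take $g'\gamma s$.
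\end{proof}

For the next two statements, assume that $L$ is generated by spherical classes $s_1,\dots,s_r$. Let $Q$ be the product of the primes that divide $\det L$ or are at most $4r+9$. By a \emph{line} we mean a set $y+\Z[1/Q]z$, with $y\in L[1/Q]$ and $z\in L$ primitive.

\begin{lemma}\label{sieve}
Suppose that we are given spherical vectors $a_p\in L_p$ for $p\mid Q$, at most $r+2$ lines, and a finite set $E\subset L$. Assume that some isotropic $\xi\in L_\R$ has $(x,\xi)>0$ for all $x\in E$. Then there is a spherical $t\in L$ such that:
\begin{enumerate}[(a).]
\item $t\equiv\pm a_p\pmod p$ for $p\mid Q$;
\item for $p\nmid Q$, the reduction of $t$ modulo $p$ lies on none of the lines;
\item all the numbers $(x,t)$, $x\in E$, exceed any prescribed bound.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal N$ be a small neighbourhood of $[\xi]$ in $\PP(L_\R)$. The isometries of $L$ that are trivial modulo $Q$ form a lattice in $O(2,1)$. So they include a hyperbolic element $\gamma$ whose two isotropic eigenlines lie in $\mathcal N$. After replacing $\gamma$ by a power, $\mathcal N\cup\gamma^{-1}\mathcal N$ contains the null conic. It then contains the directions of all but finitely many spherical classes.

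Enlarge the set of lines by their images under $-1$ and $\pm\gamma^{-1}$. It is enough to find infinitely many $t$ satisfying (a) and (b) for the enlarged set. Indeed, for large such $t$, one of $\pm t,\pm\gamma t$ has all three properties.

By Lemma \ref{local}, some spherical $t_0$ satisfies (a). Let $G^\circ\subset G_{\Z[1/Q]}$ be the open subscheme of those $g$ for which $gt_0$ lies on none of the lines. Since $L$ is anisotropic, each line meets the quadric $\{x^2=-2\}$ in a finite set over $\overline\Q$. So the complement of $G^\circ_\Q$ has codimension at least two.

For $p\nmid Q$, the group $G(\Z_p)$ acts transitively on the $\mathbb F_p$-points of the quadric. There are at least $p^2-p>4(r+2)p$ of these, so $G^\circ(\Z_p)\ne\emptyset$. Apply Theorem \ref{purity} to the open set given by $g_p\in G^\circ(\Z_p)$ for $p\nmid Q$, and by $g_p\in G(\Z_p)$, $g_p\equiv1\pmod p$ for $p\mid Q$. It yields infinitely many classes $t=gt_0$.
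\end{proof}

\begin{prop}\label{chain}
Let $c>0$. Any two primitive vectors $u,v\in L$ of square at least $c$ are joined by a chain of adjacent vectors of square at least $c$.
\end{prop}
\begin{proof}
We use segments $x,x+t,\dots,x+jt$, where $t$ is spherical and independent of $x$ modulo every prime. Consecutive terms of such a segment are adjacent. If $(x,t)\ge j\geq0$, all its terms have square at least $x^2$.

\emph{Step 1: adjusting residues.} Let $x$ be primitive and let $p\mid Q$. Suppose that $s_i$ is independent of $x$ modulo $p$. Put $a_p=s_i$. At each other prime dividing $Q$, choose a generator that is independent of $x$ modulo that prime. Apply Lemma \ref{sieve} with the line spanned by $x$ and with $E=\{x\}$. A segment of suitable length $j<Q$ then adds any multiple of $s_i$ to $x$ modulo $p$, and leaves $x$ unchanged modulo $Q/p$.

Three of the $s_i$ form a basis of $L/pL$. In this basis, we can change any coordinate of $x$ as long as another coordinate is nonzero. Such moves connect all nonzero vectors of $L/pL$. The ternary form $x^2/2$ has a nontrivial zero modulo each prime, so we may assume
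\[u\equiv v\pmod Q,\qquad u^2/2\equiv0\pmod Q .\]
Every vector congruent to $u$ modulo $Q$ is then independent of every spherical class modulo each $p\mid Q$.

\emph{Step 2: joining.} Suppose $u\neq v$. Since $3\mid Q$, the two vectors are not proportional. So some isotropic $\xi$ pairs positively with both: perturb an isotropic vector of $u^\perp$ that pairs positively with $v$.

Write $v-u=Q\sum c_is_i$, and put $b_j=u+Q\sum_{i\le j}c_is_i$. Let $\mathcal B$ be the finite set of lattice points on the polygonal path $b_0,\dots,b_r$. Apply Lemma \ref{sieve} to the lines spanned by $u$ and $v$, with $E=\{u,v\}$, to obtain $t$. If $t$ is large enough, some isotropic $\xi'$ pairs positively with all of $\mathcal B+Qt$.

Apply the lemma again to obtain $t'$, with $E=\mathcal B+Qt$ and the following $r+2$ lines: those spanned by $u+Qt$ and $v+Qt$, and
\[-(b_{i-1}+Qt)/Q+\Z[1/Q]s_i,\qquad 1\le i\le r .\]
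Consider the polygonal path with vertices
\[u,\quad u+Qt,\quad b_0+Qt+Qt',\quad\dots,\quad b_r+Qt+Qt',\quad v+Qt,\quad v .\]
Each edge has a spherical direction. This direction is independent of the endpoints modulo $p\mid Q$ by Step 1, and modulo $p\nmid Q$ by the choice of the lines. By Lemma \ref{sieve}(c), we can arrange that all lattice points on the path have square at least $c$.
\end{proof}

\begin{lemma}\label{cyclic}
Suppose that the discriminant group of $L$ is cyclic of order $\Delta\equiv14$ or $22\pmod{24}$. Then $L$ is generated by spherical classes, and contains vectors of squares $2$ and $4$.
\end{lemma}
\begin{proof}
Write $\Delta=2\mu$, so that $\mu\equiv3\pmod4$ and $3\nmid\mu$. By Lemma \ref{local}, generation follows once the spherical vectors of $L_p$ span $L/pL$ for every $p$.

We have $L_2\cong U\oplus\langle2\mu\rangle$, with $x^2/2=x_1x_2+\mu x_3^2$. The spherical vectors $(1,-1,0)$, $(1,-1-\mu,1)$ and $(2,-(\mu+1)/2,1)$ span modulo $2$.

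For odd $p$, the form on $L/pL$ has rank at least two. So $x^2=-2$ has at least $p(p-1)$ solutions, and they all lift to $L_p$. A plane through the origin contains at most $2p$ of them, which settles $p\ge5$. For $p=3$ the form is nondegenerate, and the solutions span because its orthogonal group acts irreducibly.

Finally, every $L_p$ represents $2$ and $4$, and $L$ is alone in its genus by \cite[Corollary 1.13.3]{Nik}.
\end{proof}

\section{Voisin's conjecture}

Assume now that $L$ is generated by spherical classes. Propositions \ref{step} and \ref{chain} reduce Theorem \ref{main} to finding one $d$-good vector for each $d$. We obtain these from iterated extensions.

\begin{lemma}\label{seed}
Let $a,b\in L$ with $(a,b)\ge3$, and let $k\ge1$ be such that $u=a+kb$ is primitive. Let $K$ be the saturation of $\Z a+\Z b$. Assume one of the following:
\begin{enumerate}[(i)]
\item $a^2=b^2=-2$, $k=1$, and $K=\Z a+\Z b$;
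\item $a^2=-2$, $b^2=2$, and $K=\Z a+\Z b$;
\item $a^2=4$, $b^2=2$, and $K$ contains no spherical class.
\end{enumerate}
Then $u$ is $d$-good for $d=n_a+kn_b$.
\end{lemma}
\begin{proof}
The lattice $K$ is hyperbolic and anisotropic. As in Section 3, we can embed it primitively in the algebraic Mukai lattice of a K3 surface of Picard number one, sending $u$ to a vector of rank zero and a complementary basis vector to one of rank one. Let $\sigma_0$ be a generic stability condition on a potential wall for $K$, in the sense of \cite[\S5]{BM}.

\emph{Stable factors.} We claim that, for a suitable embedding, general objects of classes $a$ and $b$ are $\sigma_0$-stable of the same phase. By \cite[Theorem 5.7]{BM}, general objects of a positive class are $\sigma_0$-stable unless the class pairs negatively with an effective spherical class. This settles case (iii).

In cases (i) and (ii), the spherical classes cut the positive cone of $K$ into chambers, which their reflections permute transitively. One chamber is bounded by the mirrors of the two $\sigma_0$-stable spherical objects, and its vectors pair non-negatively with all effective spherical classes \cite[\S6]{BM}.

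In case (i), every spherical class $xa+yb$ has $xy\ge0$. So the mirrors of $a$ and $b$ bound a chamber. In case (ii), a spherical class $t=xb+ya$ has $y\ne0$ and
\[(t,b)^2=((a,b)^2+4)y^2-4\ge(a,b)^2.\]
So the mirror of $a$ bounds the chamber containing $b$. In both cases, composing the embedding with reflections and a sign proves the claim.

\emph{Iterated extensions.} Take $\sigma_+$ near $\sigma_0$ with $\phi(b)<\phi(a)$. Let $M=M_{\sigma_+}(u)$ and $n=n_u$. The wall gives a birational morphism $\pi\colon M\to\overline M$ that contracts exactly the curves of S-equivalent objects \cite{BM}.

Choose $\sigma_0$-stable objects $G_0$ of class $a$ and $E_1,\dots,E_k$ of class $b$, pairwise non-isomorphic. They depend on $2d$ parameters. Form successive non-split extensions
\[0\to E_j\to G_j\to G_{j-1}\to0 .\]
By induction, $\Hom(G_j,E_i)=0$ for all $i,j$. So every proper subobject of $G_k$ of the same $\sigma_0$-phase has class a multiple of $b$, and $G_k$ is $\sigma_+$-stable.

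The object $G_k$ determines its factors up to order. Once the order is fixed, it also determines the extension classes up to scalars. For fixed factors, these classes form a tower of projective bundles of dimension
\[\sum_{j=1}^k\bigl((a+(j-1)b,b)-1\bigr)=n-d>0,\]
and $\pi$ contracts the tower. So the locus where the fibres of $\pi$ have local dimension at least $n-d$ has dimension at least $n+d$.

\emph{Deformation.} Let $e$ generate $K\cap u^\perp$. As $M$ has Picard number two, the contracted curve classes are proportional to $e$, and $\pi^*H^2(\overline M,\Q)=K^\perp_\Q$. Over a neighbourhood $B\subset\Omega_K$ of the period of $M$, the contraction deforms, and the deformation is trivial locally on $\overline M$. This is \cite[Proposition 4.5]{BL}, together with the fact that local vector fields on $\overline M$ lift to $M$; see also \cite{AV}. By Lemma \ref{dense} we may assume that $B$ meets $\Omega_L$.

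For $\omega\in B\cap\Omega_L$, we obtain a subvariety $W\subset M_\omega$ of dimension at least $n+d$, covered by components of fibres of $\pi_\omega$ of dimension at least $n-d$. The fibres are rationally chain connected \cite{HM}, so $W\subset S_{n-d}M_\omega$. Voisin's bound gives $\dim W=n+d$. Hence $\dim\pi_\omega(W)\le2d$, and $W$ is $d$-small.

A product of more than $2d$ classes from $K^\perp$ vanishes on $W$. Therefore
\[\int_Wx^{n-d}(\omega\bar\omega)^d=c\,(x,e)^{n-d}\qquad\text{for all } x\in H^2(M_\omega).\]
Since $\dim W=n+d$, the form $\omega^d$ does not vanish on $W$. Taking $x$ K\"ahler shows $c\ne0$. As $(\eta_\pm,e)\neq0$, Lemmas \ref{top} and \ref{spread} finish the proof.
\end{proof}

\begin{prop}\label{seeds}
The lattice $L$ contains a $0$-good vector. If $L$ contains vectors of squares $2$ and $4$, then it contains a $d$-good vector for every $d\ge0$.
\end{prop}
\begin{proof}
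Given a primitive $b\in L$, Lemma \ref{sieve} provides a spherical $a$ with $(a,b)\ge3$ and $\Z a+\Z b$ primitive. With $b$ spherical, Lemma \ref{seed}(i) gives $d=0$. From now on fix $b$ with $b^2=2$. Then Lemma \ref{seed}(ii) gives every even $d=2k\ge2$.

The vector $b$ is itself $1$-good. Its models are fourfolds of Picard number at least two, so they carry primitive ample classes of arbitrarily large square. By \cite{CMP}, outside finitely many polarized deformation types, a multiple of the polarization $h$ is a sum of uniruled divisors. These divisors are $1$-small, and $(h,\eta_\pm)\ne0$. So Lemma \ref{top} applies.

A vector $a$ of square $4$ is $3$-good, because a sixfold is $3$-small. For $d=2k+3\ge5$, we move $a$ within its $G(\Z)$-orbit so that Lemma \ref{seed}(iii) applies. By strong approximation, it suffices to impose conditions at finitely many primes. Put $\Delta=|\det L|$.

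First, choose a prime $l\equiv-1\pmod{8\Delta}$ not dividing $k^2-2$. Then $2$ and $\Delta$ are squares modulo $l$, and $-1$ is not. In particular, $b^\perp$ contains a nonzero isotropic vector $z$ modulo $l$. By transitivity we can require $a\equiv\sqrt2\,b+z\pmod l$. Then $K/lK$ is spanned by $b$ and $z$, so $K$ does not represent $-2$.

Second, if a prime $p$ divides $a+kb$ or $a-kb$, then $p$ is odd and divides $k^2-2$. At these primes we require $a$ to be independent of $b$ modulo $p$. This can be arranged because $G(\Z_p)$ does not preserve the line $\mathbb F_pb$. For $p\nmid\Delta$, that follows from transitivity. For $p\mid\Delta$, take a primitive $z\in b^\perp\cap L_p$ with $p\mid z^2$, and a vector $b'\equiv b+z\pmod p$ of square $2$. The product of the reflections in $b'$ and $b$ comes from $G(\Z_p)$, and sends $b$ to $b+2z$ modulo $p$.

The vectors $a$ satisfying these conditions are Zariski dense in their quadric. So we can choose one with $|(a,b)|\ge3$, and change its sign if necessary.
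\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=0$ in case (a), and let $0\le d\le n$ be arbitrary in case (b). By Proposition \ref{seeds}, there is a $d$-good vector $u$. By Proposition \ref{chain}, it is joined to $v$ by adjacent vectors of square at least $\max(2,2d-2)$. Applying Proposition \ref{step} along this chain, we find that $v$ is $d$-good.

Now $X$ is a model of $(v,\omega)$ for some $\omega\in\Omega_L$, so $\eta_\pm^{n-d}\in\CC_d(X)$. These classes are nonzero by Fujiki's formula. Hence $X$ contains a $d$-small subvariety of dimension $n+d$. It lies in $S_{n-d}X$ by Lemma \ref{small}(a), and for $d=0$ it is a constant cycle subvariety.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $N(X)$ contains a primitive isotropic vector. The square of its divisibility divides $\Delta$, so the divisibility is $1$ and $N(X)$ contains $U$. Then $X$ is a moduli space of stable objects on a K3 surface, by \cite[Proposition 4]{Add16b} and \cite[Theorem 1.2]{BM}. In this case \eqref{conj} is proved in \cite{SYZ}.

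Otherwise $N(X)$ has rank at most four, by Meyer's theorem. An even lattice whose determinant is twice an odd number has odd rank, so the rank is three. Apply Lemma \ref{cyclic} and Theorem \ref{main}(b) with $L=N(X)$.
\end{proof}

\begin{rmk}
For an example, take
\[L=\begin{pmatrix}2&1\\1&4\end{pmatrix}\oplus\langle-10\rangle .\]
It has $\Delta=70$ and is anisotropic over $\Q_5$. It represents $2n-2$ primitively whenever $n-1$ is prime to $35$. For each such $n$ we get a $19$-dimensional family of manifolds of dimension $2n$ satisfying \eqref{conj}. Its very general member has no Lagrangian fibration and is not a moduli space on a twisted K3 surface. Replacing $5$ and $7$ by other primes gives such families for every $n\ge2$.
\end{rmk}

\begin{rmk}\label{limits}
Our steps preserve the class of $u$ modulo the sublattice generated by spherical classes, and our $0$-good starting vectors lie in that sublattice. So the method needs $v$ to be a sum of spherical classes. When $X$ has Picard number one, $N(X)$ is positive definite and has no spherical classes. A different source of constant cycle subvarieties is needed in that case.
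\end{rmk}

\end{document}
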